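\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of McLean's theorem on simple Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean proved that if the boundary of a Liouville domain has finitely many simple Reeb orbits, then its symplectic homology has bounded rank outside a fixed range of degrees and has growth rate at most $1$. We give a short proof of this theorem, over any field and with no non-degeneracy assumption. We do not use the persistence theorem of Ginzburg and G\"urel, and we do not compute any local Floer homology group. Instead we show that all the fixed points which occur fall into finitely many deformation classes, because the complement of a real algebraic hypersurface has finitely many components.
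\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,\theta_M)$ be a Liouville domain of dimension $2n$, and let $R$ be the Reeb vector field of the contact form $\alpha=\theta_M|_{\partial M}$. A \emph{Reeb orbit} is a closed orbit of $R$, taken up to a shift of time, and it is \emph{simple} if it is not a multiple cover. Fix a field $\K$, a trivialization $\tau$ of the canonical bundle of $M$ and a class $b\in H^2(M,\Z/2\Z)$. These data determine the symplectic homology $SH_*(M)$ and its growth rate $\Gamma(M)$. The purpose of this paper is to give a simpler proof of the following theorem of McLean \cite{McL}.

\begin{theorem}\label{theorem:main}
If $\partial M$ carries only finitely many simple Reeb orbits, then for every choice of $\K$, $\tau$ and $b$:
\begin{enumerate}
\item the numbers $\dim SH_j(M)$, for $j\notin[1-n,n]$, have a finite common upper bound;
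\item $\Gamma(M)\le 1$.
\end{enumerate}
\end{theorem}

The orbits may be arbitrarily degenerate. When $M$ is a cotangent disk bundle, the theorem extends the Gromoll--Meyer theorem on closed geodesics \cite{GM} to Reeb flows; see \cite{McL}.

The difficulty is to bound the contribution of the $k$-fold iterate of an orbit independently of $k$. McLean first develops local Floer homology for families of fixed points. He deforms a fibration around the orbit into a standard form, and uses a K\"unneth formula to pass to the return map. He then quotes the persistence theorem of Ginzburg and G\"urel \cite{GG10}, whose proof separates the degenerate from the non-degenerate directions of the return map and compares local Floer homology with local Morse homology. Hryniewicz and Macarini \cite{HM} obtained a parallel result for contact homology, also from \cite{GG10}. Later, Fender \cite{Fen} computed the local symplectic homology of a simple orbit from its return map, and Hein, Hryniewicz and Macarini \cite{HHM} studied iteration through discrete action functionals.

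We replace both the reduction to the return map and the persistence theorem by one elementary observation, Lemma \ref{lemma:finite}. Consider the symplectic germs $\psi$ for which $\psi-\id$ equals a given map with an isolated zero, up to an arbitrary smooth change of variables and multiplication by an invertible matrix function. These germs fall into finitely many classes under deformations which keep the fixed point isolated. So their local Floer homology groups have bounded dimension. Since the change of variables need not be symplectic, a calculation in a flow box shows that finitely many maps account for all iterates of all Reeb orbits.

From local Floer theory we use only the basic formal properties for a single isolated orbit, which are listed in Section \ref{section:local}. None of them concerns iteration. The price of the shortcut is that we only bound the local groups, whereas \cite{GG10} identifies them.

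\medskip

{\bf Sources of the ideas.} Lemma \ref{lemma:iterates} is the calculation of Shub and Sullivan \cite{SS}, together with the sorting of iterates by roots of unity from \cite{GM}. Breaking a circle of orbits into two orbits goes back to \cite{CFHW}. That device and the final count in Section \ref{section:main} are also used in \cite{McL}. Generating functions and isolated deformations are used in \cite{Gin,GG10}. The equivalence relation in Section \ref{section:iterates} is Mather's $\mathcal K$-equivalence \cite{Mat}. Moving linearly between functions while avoiding an algebraic set is an idea from the proof of the Mather--Yau theorem \cite{MY}. To our knowledge, Lemma \ref{lemma:finite} and its use here are new.

\section{The Floer homology groups}

This section fixes conventions and states the standard facts that we quote.

\subsection{Symplectic homology and growth rates}

Let $\widehat M=M\cup([1,\infty)\times\partial M)$ be the completion, with $\theta_M=r\alpha$ on the cylindrical end and $\omega=d\theta_M$. The coordinate $r$ extends to a collar of $\partial M$ in $M$. For a Hamiltonian $K:S^1\times\widehat M\to\R$, where $S^1=\R/\Z$, define $X_K$ by $\omega(X_K,\cdot)=-dK$ and write $\phi^t_K$ for its flow. Thus $X_r=R$. The action of a $1$-periodic orbit $o$ is
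\[
A_K(o)=\int_o\theta_M-\int_0^1K(t,o(t))\,dt.
\]
Non-degenerate orbits are graded by the Conley--Zehnder index with respect to $\tau$. It is normalized so that a critical point of Morse index $i$ of a $C^2$-small autonomous Hamiltonian has degree $n-i$. Reversing all loops turns these conventions into those of \cite{McL}.

Call $K$ \emph{admissible} if $K<0$ on $M$ and $K=\lambda r+\mathrm{const}$ outside a compact set, where the \emph{slope} $\lambda>0$ is not the period of a Reeb orbit. For $K$ admissible and non-degenerate, and $x\le\infty$, let $HF^{\le x}_*(K)$ be the Floer homology generated by the orbits of action at most $x$. Following \cite{Vit}, put
\[
SH^{\le x}_*(M)=\varinjlim_K HF^{\le x}_*(K),\qquad SH_*(M)=SH_*^{\le\infty}(M),
\]
where the Hamiltonians are ordered by $<$. The limit can be taken over any cofinal family. In particular it does not matter whether we allow the additive constant at infinity. If $a(x)$ is the rank of $SH^{\le x}_*(M)\to SH_*(M)$, then
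\[
\Gamma(M)=\limsup_{x\to\infty}\frac{\log a(x)}{\log x}.
\]

\subsection{Local Floer homology}\label{section:local}

An isolated $1$-periodic orbit $o$ of $K$ splits into finitely many orbits under a small non-degenerate perturbation. These generate a Floer complex, whose homology is the finite dimensional \emph{local Floer homology} $HF_*(K,o)$. The construction is due to Floer \cite{Flo}. For the following properties see \cite[Section 3]{Gin} and \cite[Section 3.2]{GG10}.

\begin{enumerate}
\item[(L1)] The total dimension of $HF_*(K,o)$ depends only on the germ of $\psi=\phi^1_K$ at $p=o(0)$, up to symplectic conjugation. We write it as $\dim HF(\psi,p)$. It is defined for every symplectic germ with an isolated fixed point, since such a germ is the time one map of a local Hamiltonian.
\item[(L2)] Let $\psi_s$, $s\in[0,1]$, be a smooth family of symplectic germs fixing $0\in\R^{2n}$. If $0$ is the only fixed point of $\psi_s$ in a neighbourhood independent of $s$, then $\dim HF(\psi_0,0)=\dim HF(\psi_1,0)$.
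\item[(L3)] Let $K$ be admissible with finitely many $1$-periodic orbits, none of action $x$. If $K'$ is a sufficiently small, compactly supported, non-degenerate perturbation of $K$, then for all $j$
\[
\dim HF_j^{\le x}(K')\le\sum_{A_K(o)<x}\dim HF_j(K,o).
\]
\end{enumerate}

Property (L3) is the Morse inequality. The Floer homology in a narrow window around one action value is the sum of the local groups, and the exact sequences of the action filtration give the rest.

These references work with contractible orbits in closed manifolds and with $\Z/2\Z$ coefficients; for an arbitrary field see \cite{She}. The same arguments apply in our setting. In $\widehat M$ the action is defined on all loops, and the maximum principle confines Floer trajectories to a compact set. A loop of Darboux charts centred at $o(t)$ turns the Floer equation near any orbit $o$ into the Floer equation near a constant orbit in a ball. Finally, $b$ twists the signs by a local system on the loop space, and this is trivial near a single loop.

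\subsection{Indices}

Let $\Psi:[0,1]\to Sp(2m)$ be a path starting at the identity. Write $\mu_-(\Psi)$ and $\mu_+(\Psi)$ for the lower and upper limits of the Conley--Zehnder indices of non-degenerate paths tending to $\Psi$. By definition, the interval $[\mu_-,\mu_+]$ does not grow under a small perturbation of $\Psi$. Also by definition, $HF_j(K,o)=0$ unless $j$ lies in this interval for the linearized flow along $o$.

We use the following facts from \cite{SZ}, \cite{Lon} and \cite[Section 4]{GG20}. The indices $\mu_\pm$ are additive under direct sums, and $\mu_+-\mu_-=\dim\ker(\Psi(1)-I)$. Changing the trivialization by a loop of Maslov index $w$ shifts them by $2w$. The mean index $\hat\mu(\Psi)\in\R$ satisfies, for the $k$-fold iterate $\Psi^k$,
\begin{equation}\label{eq:mean}
k\hat\mu(\Psi)-m\le\mu_-(\Psi^k)\le\mu_+(\Psi^k)\le k\hat\mu(\Psi)+m.
\end{equation}
For example, the shear $(x,y)\mapsto(x,y+ctx)$ with $c>0$ has $\mu_-=0$ and $\mu_+=1$. Indeed its nullity is $1$, and the nearby Hamiltonians $\frac c2x^2\mp\eta y^2$ have indices $0$ and $1$ for small $\eta>0$.

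\section{Local Floer homology of iterated Reeb orbits}\label{section:iterates}

Assume that $\partial M$ has finitely many simple Reeb orbits. If $p$ is a point on one of them, let $\ell_p$ be the period of that orbit. This section is devoted to the following statement.

\begin{theorem}\label{theorem:hamiltonians}
There are constants $C_0,C_1$, a set $\mathcal S$ consisting of two points on each simple Reeb orbit, real numbers $\Delta_p$ for $p\in\mathcal S$, and a cofinal family of admissible Hamiltonians with the following properties. Each member $K$ of the family, of slope $\lambda$, has $C_0$ non-degenerate constant orbits. Its other $1$-periodic orbits $o_{p,k}$ are labelled by the pairs $p\in\mathcal S$, $k\ge1$ with $k\ell_p<\lambda$, and they satisfy:
\begin{enumerate}
\item $A_K(o_{p,k})>k\ell_p$;
\item $HF_j(K,o_{p,k})=0$ unless $k\Delta_p-n+1\le j\le k\Delta_p+n$;
\item $\dim HF_*(K,o_{p,k})\le C_1$.
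\end{enumerate}
\end{theorem}

The main point is (3), for which we need two lemmas. All germs below are smooth. Call two germs $v,v':(\R^m,0)\to(\R^m,0)$ \emph{equivalent} if
\[
v'=B\cdot(v\circ q),
\]
where $q$ is a germ of a diffeomorphism fixing $0$ and $B$ is a matrix valued function with $B(0)$ invertible. This is an equivalence relation.

If $\psi$ and $g$ are germs of self-maps of $(\R^m,0)$, then
\begin{equation}\label{eq:hadamard}
g(\psi(z))-g(z)=\left(\int_0^1Dg\big(z+t(\psi(z)-z)\big)\,dt\right)(\psi(z)-z),
\end{equation}
and the matrix on the right equals $Dg(0)$ at $z=0$. The \emph{displacement} of a map $\psi$ at a fixed point is the germ $\psi-\id$, computed in any smooth chart centred there. Taking $g$ in \eqref{eq:hadamard} to be a change of chart, we see that the displacement is well defined up to equivalence.

\begin{lemma}\label{lemma:finite}
Let $v:(\R^{2n},0)\to(\R^{2n},0)$ have an isolated zero. Then there is a constant $C(v)$ such that $\dim HF(\psi,p)\le C(v)$ for every symplectic germ $\psi$ whose displacement at the fixed point $p$ is equivalent to $v$.
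\end{lemma}

\begin{proof}
We first recall generating functions. Let $S(X,y)$ be a germ of a function on $\R^n\times\R^n$ with $\nabla S(0)=0$ and
\begin{equation}\label{eq:graph}
\det\big(I-\partial_X\partial_yS(0)\big)\ne0.
\end{equation}
By the implicit function theorem, the equations
\begin{equation}\label{eq:generating}
X-x=\partial_yS(X,y),\qquad Y-y=-\partial_XS(X,y)
\end{equation}
define a germ $\psi_S(x,y)=(X,Y)$, which depends smoothly on any parameters in $S$. It is symplectic because $(y-Y)\,dX+(X-x)\,dy=dS$ is closed. Its fixed points are the critical points of $S$, and its displacement is equivalent to $\nabla S$.

Every symplectic germ $\psi$ with a fixed point has this form in a suitable Darboux chart. To see this, start with any Darboux chart centred at the fixed point. Choose a Lagrangian subspace $L$, and then a Lagrangian subspace $L'$ transverse to both $L$ and $D\psi(0)L$. Make a linear symplectic change of coordinates so that $L=\{y=0\}$ and $L'=\{x=0\}$, and write $\psi(x,y)=(X,Y)$. Then $\partial X/\partial x$ is invertible at $0$, so $(X,y)$ are local coordinates. A primitive $S$ of the closed form $(y-Y)\,dX+(X-x)\,dy$ satisfies \eqref{eq:generating}. It also satisfies \eqref{eq:graph}, since that matrix is the inverse of $\partial X/\partial x$.

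Now let $W$ be the set of triples of germs $w=(F,B,q)$ at $0\in\R^{2n}$ such that
\[
\nabla F=Bv.
\]
Here $F$ is a function, $B$ is a matrix valued function and $q$ is a self-map of $(\R^{2n},0)$, with no invertibility assumed. The condition is linear, so \emph{$W$ is a real vector space}. The linear map
\[
\pi(w)=\big(D^2F(0),\,B(0),\,Dq(0)\big)
\]
sends $W$ onto a finite dimensional vector space $E$. Since $\nabla F(0)=0$, the Hessian of $F\circ q$ at $0$ is $Dq(0)^T\,D^2F(0)\,Dq(0)$. Hence there is a polynomial $\Pi$ on $E$ with
\[
\Pi(\pi(w))=\det B(0)\cdot\det Dq(0)\cdot\det\big(I-\partial_X\partial_y(F\circ q)(0)\big).
\]
Let $E^*=\{\Pi\ne0\}$. For $\pi(w)\in E^*$ the symplectic germ $\psi_w:=\psi_{F\circ q}$ is defined.

Each germ $\psi$ in the lemma is symplectically conjugate to some such $\psi_w$. Indeed, write $\psi=\psi_S$ as above. Then $\nabla S=B'\cdot(v\circ q)$ with $B'(0)$ and $Dq(0)$ invertible. By the chain rule, $F=S\circ q^{-1}$ satisfies $\nabla F=Bv$ with $B(0)$ invertible. So we can take $w=(F,B,q)$.

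Next let $w_s=(F_s,B_s,q_s)$, $s\in[0,1]$, be a line segment in $W$ with $\pi(w_s)\in E^*$ for all $s$. By compactness of $[0,1]$, there is a neighbourhood of $0$, independent of $s$, on which $q_s$ is an embedding and $B_s\circ q_s$ is invertible. On it, the critical points of $F_s\circ q_s$ are the zeros of $v\circ q_s$. After shrinking the neighbourhood, again independently of $s$, the only such point is $0$. By (L2), $\dim HF(\psi_{w_s},0)$ is constant along the segment.

Suppose that $\pi(w)$ and $\pi(w')$ lie in the same component of the open set $E^*$. Join them by a polygonal path in $E^*$ with at least one edge, possibly of length zero. Lifting its vertices gives a polygonal path from $w$ to $w'$ made of segments as above. Therefore $\dim HF(\psi_w,0)$ depends only on the component of $E^*$ containing $\pi(w)$. By Whitney's theorem \cite{Whi}, the complement of the zero set of a real polynomial has finitely many components. So this dimension takes finitely many values, and (L1) finishes the proof.
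\end{proof}

\begin{lemma}\label{lemma:iterates}
Let $P$ be a germ of a diffeomorphism of $(\R^m,0)$. Let $N\ge1$ be a common multiple of the orders of the roots of unity among the eigenvalues of $DP(0)$. For $k\ge1$ and $d=\gcd(k,N)$ we have $P^k-\id=B\cdot(P^d-\id)$, where $B$ is a matrix valued function with $B(0)$ invertible.
\end{lemma}

\begin{proof}
Apply \eqref{eq:hadamard} with $\psi=P^d$ and $g=(P^d)^i$, and sum over $0\le i<k/d$. This gives the identity with $B(0)=\sum_i DP(0)^{di}$. The eigenvalues of $B(0)$ are the sums $\sum_i\nu^{di}$, where $\nu$ is an eigenvalue of $DP(0)$. Such a sum vanishes only if $\nu^k=1$ and $\nu^d\ne1$. But if $\nu^k=1$, then the order of $\nu$ divides both $k$ and $N$, so $\nu^d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:hamiltonians}]
We take the usual convex Hamiltonians and break each circle of fixed points into two points. We then compute the action, the index and the displacement at these points.

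\smallskip
\emph{The Hamiltonians.}
Fix a Morse function $f<0$ on $M$ which equals $r-2$ near $\partial M$, and let $C_0$ be its number of critical points. Let $\epsilon>0$ be less than every Reeb period, and so small that the $1$-periodic orbits of $\epsilon f$ in $M$ are its critical points and are non-degenerate. Let $\lambda>\epsilon$ not be a Reeb period. Extend $\epsilon f$ smoothly to a function $H$ on $\widehat M$ which equals $h(r)$ on the end, where $h''>0$ on $(1,1+\epsilon)$ and $h'=\lambda$ on $[1+\epsilon,\infty)$. We have $H\ge\epsilon\min f$ everywhere and $H\ge\lambda(r-1-\epsilon)-\epsilon$ on the end. So these functions are cofinal as $\epsilon\to0$ and $\lambda\to\infty$.

On the end, $X_H=h'(r)R$. The fixed points of $\phi^1_H$ are therefore the critical points of $f$ together with a finite union $Z$ of circles $\{r_T\}\times\gamma$. Here $\gamma$ is a simple Reeb orbit, $T<\lambda$ is a positive multiple of its period, and $h'(r_T)=T$.

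Fix, independently of $H$, a map $\sigma$ from a neighbourhood of the simple Reeb orbits in $\partial M$ to $\R/2\pi\Z$ which is a diffeomorphism on each orbit and satisfies $d\sigma(R)>0$. A tubular neighbourhood projection will do. Let $\mathcal S$ be the set of points on these orbits where $\sin\sigma=0$. Regard $\sigma$ as a function on part of the end which is independent of $r$, and choose a function $G$ with compact support in $\{r>1\}$ which equals $\cos\sigma$ near $Z$. Let $\kappa:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For small $\delta>0$ put
\[
K(t,\cdot)=H+\delta\kappa'(t)\,G\circ\phi_H^{-t}.
\]
This is an admissible Hamiltonian with flow $\phi^t_H\circ\phi_G^{\delta\kappa(t)}$, so its time one map is
\[
\psi=\phi^1_H\circ\phi^\delta_G.
\]
Our cofinal family consists of these $K$, with $\delta$ sufficiently small depending on $H$ and $G$.

\smallskip
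\emph{The orbits.}
Outside the support of $G$ we have $\psi=\phi^1_H$. Fix a neighbourhood $V$ of $Z$ with compact closure in the interior of $\{G=\cos\sigma\}$. By compactness, for small $\delta$ every fixed point of $\psi$ in the support of $G$ lies in $V$. Where $G=\cos\sigma$, the flow of $G$ preserves $\sigma$, and $dr(X_G)=-dG(R)=d\sigma(R)\sin\sigma$. The flow of $H$ preserves $r$. Hence, for small $\delta$, on $V$ we have
\begin{equation}\label{eq:r}
r\circ\psi-r=u\sin\sigma,\qquad u=\int_0^\delta d\sigma(R)\circ\phi^t_G\,dt>0.
\end{equation}
At points of $V$ with $\sin\sigma=0$ we have $dG=0$, and so $\psi=\phi^1_H$ there. It follows that the fixed points of $\psi$ in $V$ are exactly the points $(r_T,p)$ with $p\in\mathcal S$ and $T=k\ell_p<\lambda$. The orbit $o_{p,k}$ of $K$ through such a point is also an orbit of $H$.

\smallskip
\emph{Proof of (1).}
Convexity gives $h(r_T)\le-\epsilon+(r_T-1)T$. So for $\delta<\epsilon$,
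\[
A_K(o_{p,k})=r_TT-h(r_T)\pm\delta\ge T+\epsilon-\delta>T.
\]

\smallskip
\emph{Proof of (2).}
Choose a symplectic trivialization of $\ker\alpha$ along the simple orbit through $p$. Let $\Psi_p$ be the resulting path in $Sp(2n-2)$ given by the linearized Reeb flow for time $\ell_p$. Adding the frame $(\partial_r,R)$ gives a trivialization of $T\widehat M$ along the orbit. Passing from it to $\tau$ shifts indices along the $k$-fold iterate by $2kw_p$, for an integer $w_p$ independent of $H$ and $k$. Put $\Delta_p=\hat\mu(\Psi_p)+2w_p$.

In our frame, the linearized flow of $H$ along $o_{p,k}$ is the direct sum of $\Psi_p^k$ and the shear $\partial_r\mapsto\partial_r+th''(r_T)R$, $R\mapsto R$. The shear has $\mu_-=0$ and $\mu_+=1$. By additivity and \eqref{eq:mean}, the indices with respect to $\tau$ satisfy
\[
k\Delta_p-(n-1)\le\mu_-\le\mu_+\le k\Delta_p+(n-1)+1.
\]
For small $\delta$ the linearized flow of $K$ is close to that of $H$, so it satisfies the same bounds. This proves (2).

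\smallskip
\emph{Proof of (3).}
For each $p\in\mathcal S$ fix, independently of $H$, a small neighbourhood $\Sigma$ of $p$ in the hypersurface $\{\sin\sigma=0\}\subset\partial M$, with coordinates $z\in\R^{2n-2}$ centred at $p$. It is transverse to $R$. Since there are finitely many simple orbits, we may assume that $p$ is the only point of $\Sigma$ on a Reeb orbit. Let $P$ be the germ of the first return map of $\Sigma$, and let $T_k(z)$ be the time of the $k$-th return. Then $0$ is an isolated fixed point of every iterate of $P$.

Near $(r_T,p)$, where $T=k\ell_p$, use coordinates $(r,s,z)$, with $(s,z)$ denoting the image of $z\in\Sigma$ under the time $s$ Reeb flow. Then
\[
\phi^1_H(r,s,z)=\big(r,\ s+\rho,\ P^k(z)\big),\qquad \rho=h'(r)-T_k(z).
\]
Since $h''(r_T)>0$, the functions $(s,\rho,z)$ are also coordinates, centred at $(r_T,p)$.

The maps $\psi$ and $\phi^1_H$ agree on $\{s=0\}$. So, in the coordinates $(r,s,z)$, their difference is $s\cdot(c_1,c_2,c_3)$ for smooth functions $c_i$. By \eqref{eq:r} we have $sc_1=u\sin\sigma$, and $\partial_s\sin\sigma\ne0$ at $p$. Hence $c_1\ne0$ at the fixed point. Let $N$, $d$ and $B$ be given by Lemma \ref{lemma:iterates} for $P$ and $k$. Then
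\[
\psi-\id=
\begin{pmatrix}c_1s\\ c_2s+\rho\\ c_3s+P^k(z)-z\end{pmatrix}
=\begin{pmatrix}c_1&0&0\\ c_2&1&0\\ c_3&0&B\end{pmatrix}
\begin{pmatrix}s\\ \rho\\ P^d(z)-z\end{pmatrix},
\]
and the square matrix is invertible at the fixed point. So the displacement of $\psi$ there is equivalent to the germ
\[
v_{p,d}(s,\rho,z)=\big(s,\ \rho,\ P^d(z)-z\big),
\]
which has an isolated zero. This germ does not depend on $H$, $G$ or $\delta$, and it depends on $k$ only through the divisor $d$ of $N$. Thus only finitely many germs $v_{p,d}$ occur. By Lemma \ref{lemma:finite}, (3) holds with $C_1=\max_{p,d}C(v_{p,d})$.
\end{proof}

\section{Proof of the main theorem}\label{section:main}

We must bound $\dim SH_j(M)$ uniformly for $j\notin[1-n,n]$, and show that $\Gamma(M)\le1$.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix $x\in[1,\infty]$ and let $K$ be as in Theorem \ref{theorem:hamiltonians}. After adding an arbitrarily small positive constant to $K$, no orbit has action $x$ and the conclusions of that theorem still hold. Let $K'$ be a non-degenerate perturbation of $K$ as in (L3). These $K'$ form a cofinal family. A direct limit of vector spaces of dimension at most $D$ has dimension at most $D$, so it is enough to bound $HF^{\le x}_*(K')$ independently of $K'$. The constant orbits contribute at most $C_0$ in total.

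First take $x=\infty$ and $j\notin[1-n,n]$. By Theorem \ref{theorem:hamiltonians}(2), the orbit $o_{p,k}$ contributes to degree $j$ only if $k\Delta_p\in[j-n,\,j+n-1]$. If $\Delta_p=0$ this never happens. If $\Delta_p\ne0$ it happens for at most $1+(2n-1)/|\Delta_p|$ values of $k$. By (L3) and Theorem \ref{theorem:hamiltonians}(3),
\[
\dim SH_j(M)\le C_0+C_1\sum_{p\in\mathcal S,\ \Delta_p\ne0}\left(1+\frac{2n-1}{|\Delta_p|}\right).
\]
The right hand side is independent of $j$, which proves the first assertion.

Now take $x<\infty$. By Theorem \ref{theorem:hamiltonians}(1), the orbit $o_{p,k}$ has action below $x$ only if $k<x/\ell_p$. Summing (L3) over all degrees gives
\[
a(x)\le\dim SH^{\le x}_*(M)\le C_0+C_1\,x\sum_{p\in\mathcal S}\frac1{\ell_p}.
\]
Hence $\Gamma(M)\le1$.
\end{proof}

\end{document}
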